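\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Tails of the energy distribution for interfaces in a random field environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine both tails of the distribution of the ground-state energy $E$ of a clamped $d$-dimensional interface of size $L$ in a random field, for $d=1,2,3$. For $X=(E-\langle E\rangle)/L^{(d+2)/3}$ we prove that $-\ln P(X\le -t)\sim[32/(27T)]^{1/2}\,t^{3/2}$ when $t$ and $L$ grow at arbitrary relative rates, where $T$ is the torsional rigidity of the rescaled sample. High energies are much rarer: $-\ln P(X\ge t)$ is of order $t^{3}$ for $d=2$ and $t^{9/4}$ for $d=3$, and grows exponentially with $t$ for $d=1$. The results do not depend on the short-distance form of the force correlator. They extend to periodic interfaces, to fractional Brownian potentials and to any number of transverse components.
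\end{abstract}

\maketitle

The ground-state energy of a pinned elastic manifold varies from sample to sample, and the law of these variations is a basic characteristic of a glassy phase. Domain walls of the random field Ising model are the standard example with known scaling exponents \cite{imry-ma,fisher}. Fedorenko and Stepanow \cite{fs} combined a resummed perturbation series with the functional renormalization group. For a line of length $L$ they predicted a mean energy of order $L\ln L$, fluctuations of order $L$, and a Gumbel limit law. For a Brownian potential the first two predictions are now theorems \cite{opw,op,dep}. The sharpest result known to us on the shape of the distribution is due to Dembin, Elboim and Peled \cite{dep}. For all $d\le3$ they showed that the probability of deviating from the mean by $t$ standard deviations, in either direction, lies between $ce^{-Ct^{3/2}}$ and $Ce^{-ct^{3/2}}$. This already excludes the Gumbel law, but it leaves the constant open and does not separate the two tails. In this Letter we obtain the exact constant of the low-energy tail, together with the profile that the interface takes there. We also show that the high-energy tail has a different exponent, equal to $3$ for $d=2$ and $9/4$ for $d=3$. The derivation is rigorous and covers the smooth force correlators of Ref.~\cite{fs} as well as the Brownian potential.

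We place the interface on the lattice $x\in(\mathbb Z/L\mathbb Z)^d$, with $L\ge2$ and $d\in\{1,2,3\}$, and allow the height $z_x$ to have $n\ge1$ components. The linear space $\mathcal Z$ of admissible profiles is fixed by one of two boundary conditions. A \emph{clamped} interface has $z_x=0$ whenever a coordinate of $x$ vanishes, which is the Dirichlet problem in a cube. A \emph{periodic} interface has $\sum_xz_x=0$, which corresponds to the modes used in Ref.~\cite{fs}. The ground-state energy is
\begin{equation}
E=\min_{z\in\mathcal Z}\,[D(z)-W(z)],\qquad
D(z)=\frac12\sum_{x}\sum_{i=1}^d|z_{x+e_i}-z_x|^2,\qquad
W(z)=\sum_xV_x(z_x).
\label{model}
\end{equation}
The $V_x$ are independent continuous centered Gaussian fields with $V_x(0)=0$ and $\langle[V_x(y)-V_x(y')]^2\rangle=B(y-y')$, where
\begin{equation}
B(y)=\int d^nq\,|e^{iqy}-1|^2s(q),\qquad s(q)=c_H\,\omega(q)\,|q|^{-n-2H},\qquad 0<H<1 .
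\label{spec}
\end{equation}
The function $\omega\ge0$ is even, bounded and continuous at the origin, with $\omega(0)=1$. The constant $c_H$ is such that $\omega\equiv1$ gives $B(y)=|y|^{2H}$, the fractional Brownian potential of Ref.~\cite{dep}. The random field problem is the case $n=1$, $H=1/2$. There $\omega$ is the Fourier transform of the force correlator $\Delta(z)$, in units in which the stiffness and $\int\Delta(z)dz$ equal one.

Below, $c$ and $C$ denote positive constants depending only on $d,n,H,\omega$, and $\asymp$ means that a ratio lies between two such constants. Rescaling $q$ in (\ref{spec}) and using dominated convergence gives, for every $\epsilon>0$,
\begin{equation}
B(y)\le C|y|^{2H},\qquad \big|B(y)-|y|^{2H}\big|\le\epsilon|y|^{2H}+C_\epsilon .
\label{Bbound}
\end{equation}
We put
\begin{equation}
\zeta=\frac{4-d}{4-2H},\qquad \chi=d-2+2\zeta=\frac d2+H\zeta,\qquad X=\frac{E-\langle E\rangle}{L^\chi},
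\end{equation}
and note that $d-\chi=(d-2H)/(2-H)$. For the random field, $\zeta=(4-d)/3$ and $\chi=(d+2)/3$.

The low-energy tail is governed by the best constant of a Sobolev inequality,
\begin{equation}
S_L=\max_{z\in\mathcal Z\setminus\{0\}}\frac{L^{-2\chi}\sum_x|z_x|^{2H}}{[L^{-\chi}D(z)]^H}
\;\xrightarrow[L\to\infty]{}\;
S=\max_{h\ne0}\frac{\int|h|^{2H}}{\left(\frac12\int|\nabla h|^2\right)^H}.
\label{sob}
\end{equation}
Here $h$ is a function on the unit cube with the corresponding boundary condition. The convergence is standard. Multilinear interpolation does not increase the elastic energy, so Rellich's compactness theorem gives $\limsup S_L\le S$. Sampling smooth functions on the lattice, with the lattice mean subtracted in the periodic case, gives $\liminf S_L\ge S$. In particular $S_L\asymp1$.

Our first result is that, as $t\to\infty$ and uniformly in $L$,
\begin{equation}
-\ln P(X\le-t)=[I_L+o(1)]\,t^{2-H},\qquad I_L=\frac{2}{H^H(2-H)^{2-H}\,S_L}.
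\label{low}
\end{equation}
Moreover, condition on $X\le -t$ and let $t,L\to\infty$. Then the ground state, divided by $t^{1/2}L^\zeta$ and viewed as a function of $x/L$, approaches in $L^2$, in probability, the set of maximizers $h$ in (\ref{sob}) with $\frac12\int|\nabla h|^2=H/(2-H)$. Our second result concerns high energies:
\begin{subequations}
\label{high}
\begin{align}
-\ln P(X\ge t)&\asymp t^{\,d/(d-\chi)} && \text{for } d>2H,\quad C\le t\le cL^{d-\chi},\label{higha}\\
\ln[-\ln P(X\ge t)]&\asymp t && \text{for } d=2H,\quad C\le t\le c\ln L,\label{highb}\\
X&\le C\quad\text{almost surely} && \text{for } d<2H.\label{highc}
\end{align}
\end{subequations}
Dimensions $d=2,3$ always fall under (\ref{higha}), and the random field line falls under (\ref{highb}).

We begin with three properties of the disorder. For a function $f$ on $\mathcal Z$ let
\[
\mathcal M[f]=\big\langle\max_z\,[W(z)-f(z)]\big\rangle .
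\]
Every $f$ used below is continuous and grows quadratically. Dudley's bound on dyadic shells and Gaussian concentration show that $\sup_y|V_x(y)|/(1+|y|)$ has Gaussian tails. Hence the maxima are attained, and both they and the maximizers, which we choose measurably, have all moments.

The first property is the statistical tilt symmetry, which also underlies Refs.~\cite{dehp,opw,dep}. For $v\in\mathcal Z$ the field $W^v(z)=W(z+v)-W(v)$ has the law of $W$, and $\langle W(v)\rangle=0$. Therefore
\begin{equation}
\mathcal M[f(\cdot-v)]=\mathcal M[f].
\label{sts}
\end{equation}

For the second property write $W(z)=(\xi,\varphi_z)$, where $\xi$ is a white noise on a Hilbert space. Then $\varphi_0=0$ and $|\varphi_z-\varphi_{z'}|^2=R(z-z')$, where $R(z)=\sum_xB(z_x)$ is the variance of $W(z)$. The shift $\xi\to\xi+b$ adds to $W$ the nonrandom function $u(z)=(b,\varphi_z)$. We denote by $\|u\|_*$ the least norm of a vector $b$ producing $u$. By the Cameron--Martin formula the shifted law has relative entropy $\|u\|_*^2/2$. If an event $\mathcal A$ has probability $p$ under the shifted law, the entropy inequality gives
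\begin{equation}
-\ln P(\mathcal A)\le\frac{\|u\|_*^2/2+\ln2}{p}.
\label{ent}
\end{equation}

The third property is that for every real $\theta$
\begin{equation}
\Big\langle\exp\Big\{\theta\max_z\Big[W(z)-f(z)-\frac\theta2R(z)\Big]\Big\}\Big\rangle\le e^{\theta\mathcal M[f]} .
\label{vit}
\end{equation}
For $\theta>0$ and $f=0$ on a bounded index set this is Vitale's inequality \cite{vitale}. To obtain (\ref{vit}) we use the dual form of Talagrand's transport inequality \cite{bg}. It states that a Lipschitz function $\Phi$ of a standard Gaussian vector satisfies $\langle e^{\widetilde\Phi}\rangle\le e^{\langle\Phi\rangle}$, where $\widetilde\Phi(\xi)=\inf_b[\Phi(\xi+b)+|b|^2/2]$. Take $\Phi=\theta\max_z[W-f]$, with $z$ in a finite set. We have $\inf_b[\theta(b,\varphi_z)+|b|^2/2]=-\theta^2R(z)/2$. Exchanging the extrema over $b$ and $z$ shows that $\widetilde\Phi$ is at least the exponent on the left of (\ref{vit}), with equality for $\theta<0$. Letting the finite set increase to a dense one completes the proof.

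Let us now derive the inequality that ties the energy to the long-wave modes of the ground state. We include a mass $m\ge0$ and write $D_m(z)=D(z)+m^2\|z\|^2/2$, with $\|z\|^2=\sum_x|z_x|^2$. Let $F$ be the maximum of $W-D_m$, let $z^*$ be the maximizer, and put $M_m=\langle F\rangle$. Apply (\ref{vit}) with $\theta>0$ to $f=D_m(\cdot-v)$, use (\ref{sts}), and bound the maximum from below by the value at $z^*$. This gives
\begin{equation}
\Big\langle\exp\Big\{\theta\big[F-M_m+D_m(z^*)-D_m(z^*-v)\big]-\frac{\theta^2}2R(z^*)\Big\}\Big\rangle\le1 .
\label{onev}
\end{equation}
We average (\ref{onev}) over $v$, as in the method of mixtures of sequential statistics \cite{mix}. Let $v$ range over an $N$-dimensional subspace of $\mathcal Z$, and let $\Pi$ be the $D_m$-orthogonal projection on it. For $0<w<1$ take the normalized Gaussian weight proportional to $\exp[-\theta(1-w)D_m(v)/w]$. In coordinates in which $D_m$ is half the sum of squares, a coordinate $y$ of $\Pi z^*$ contributes the factor $(1-w)^{1/2}e^{\theta wy^2/2}$. Thus
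\begin{equation}
\Big\langle\exp\Big\{\theta\big[F-M_m+wD_m(\Pi z^*)\big]-\frac{\theta^2}2R(z^*)\Big\}\Big\rangle\le(1-w)^{-N/2}.
\end{equation}
Let $\mathcal A$ be an event of probability $e^{-K}$, and let $\langle\cdot\rangle_{\mathcal A}$ be the conditional average. Restricting to $\mathcal A$, applying Jensen's inequality and optimizing over $\theta$, we arrive at
\begin{equation}
\big\langle F-M_m+wD_m(\Pi z^*)\big\rangle_{\mathcal A}\le\Big\{\Big[2K+N\ln\frac1{1-w}\Big]\langle R(z^*)\rangle_{\mathcal A}\Big\}^{1/2}.
\label{master}
\end{equation}
The mean energy, which is dominated by the lattice scale when $d>2H$, enters only through $F-M_m$. This is what makes the estimates below uniform in $L$.

Inequality (\ref{master}) controls the roughness. Take either $m=1/r$ with $0<r\le L$, or $m=0$ and $r=L$. Let $\Pi_j$ project on the eigenmodes of $-\nabla^2+m^2$ with eigenvalue below $4^j/r^2$. For both boundary conditions the sine or Fourier mode labeled by $k\in\mathbb Z^d\setminus\{0\}$ has eigenvalue at least $4|k|^2/L^2+m^2$. Hence $\Pi_0=0$, the rank of $\Pi_j$ is at most $C(2^jL/r)^d$, and
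\[
\|(\Pi_{j+1}-\Pi_j)z\|^2\le2r^24^{-j}D_m(\Pi_{j+1}z).
\]
Suppose that $\langle F-M_m\rangle_{\mathcal A}\ge0$, which includes the case of no conditioning, $K=0$. We apply (\ref{master}) with $w=1/2$ to each $\Pi_{j+1}$ and sum over $j\ge J$. The series $\sum_j4^{-j}2^{jd/2}$ converges because $d<4$, and we find
\begin{equation}
\big\langle\|(1-\Pi_J)z^*\|^2\big\rangle_{\mathcal A}\le C\,2^{-J(4-d)/2}\,r^2\Big\{\big[K+(L/r)^d\big]\langle R(z^*)\rangle_{\mathcal A}\Big\}^{1/2}.
\label{uv}
\end{equation}
By (\ref{Bbound}) and H\"older's inequality,
\begin{equation}
\langle R(z^*)\rangle_{\mathcal A}\le CL^d\big(L^{-d}\langle\|z^*\|^2\rangle_{\mathcal A}\big)^H .
\label{holder}
\end{equation}
Inserting this in (\ref{uv}) with $J=0$ and solving for the left-hand side yields
\begin{equation}
\langle\|z^*\|^2\rangle_{\mathcal A}\le CL^dr^{2\zeta}\big[1+K(r/L)^d\big]^{1/(2-H)} .
\label{rough}
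\end{equation}

From now on $F=-E$, $M=M_0$ and $z^*$ refer to $m=0$, unless a mass is indicated. Equations (\ref{holder}) and (\ref{rough}) bound $\langle R(z^*)\rangle$. Next use (\ref{onev}) with $v=0$ and $\theta=L^{-\chi}$, the inequality $\max(y,0)\le e^y$, and $\langle X\rangle=0$. Together these give
\begin{equation}
\langle R(z^*)\rangle\le CL^{2\chi},\qquad\langle|X|\rangle\le C .
\label{typ}
\end{equation}
For $\omega\equiv1$ and clamped boundaries the bounds (\ref{typ}) are contained in Ref.~\cite{dep}.

We turn to the low-energy tail. Let $\mathcal A=\{X\le-t\}$ and $K=-\ln P(\mathcal A)$. In the derivation of (\ref{low}) all symbols $o$ and $O$ refer to $t\to\infty$ and are uniform in $L$. Elementary minimization gives
\begin{equation}
I_L=\min_{\alpha>0}\frac{(1+\alpha)^2}{2S_L\alpha^H},
\label{var}
\end{equation}
and the minimum is attained only at $\alpha=\lambda\equiv H/(2-H)$.

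To bound $K$ from above, choose a maximizer $v$ in the definition of $S_L$, normalized by $D(v)=\lambda tL^\chi$. By (\ref{Bbound}) and $L^d\le L^{2\chi}$ we have $R(v)=[1+o(1)]S_L(\lambda t)^HL^{2\chi}$. Fix $\epsilon>0$ and shift the noise by $b=\theta\varphi_v$, where $\theta R(v)=(1+\lambda+\epsilon)tL^\chi$. The resulting function $u$ satisfies
\begin{equation}
\frac{\|u\|_*^2}2=\frac{\theta^2R(v)}2=[1+o(1)]\frac{(1+\lambda+\epsilon)^2}{2S_L\lambda^H}\,t^{2-H}.
\label{cost}
\end{equation}
Let $\tilde z$ be the maximizer and $\tilde F$ the maximum of $W^v-D$. The pair $(\tilde z,\tilde F)$ has the law of $(z^*,F)$. By the Cauchy--Schwarz inequality, $u(v+\tilde z)\ge\theta R(v)-\theta[R(v)R(\tilde z)]^{1/2}$. Using $v+\tilde z$ as a trial profile in the shifted disorder, we obtain
\begin{equation}
\max_z[W+u-D]-M\ge(1+\epsilon)tL^\chi+W(v)+(\tilde F-M)-(\nabla v,\nabla\tilde z)-\theta[R(v)R(\tilde z)]^{1/2}.
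\label{trial}
\end{equation}
Here $|(\nabla v,\nabla\tilde z)|=2[D(v)D(\Pi\tilde z)]^{1/2}$, where $\Pi$ projects on the line through $v$. Equations (\ref{master}) and (\ref{typ}) give $\langle D(\Pi\tilde z)\rangle\le CL^\chi$. In units of $L^\chi$, the mean absolute values of the last four terms in (\ref{trial}) are therefore $O(t^{H/2})$, $O(1)$, $O(t^{1/2})$ and $O(t^{1-H/2})$. All of them are $o(t)$, so $\mathcal A$ has probability $1-o(1)$ under the shifted law. Combining (\ref{ent}), (\ref{var}) and (\ref{cost}), and letting $\epsilon\to0$, we get
\begin{equation}
K\le[I_L+o(1)]\,t^{2-H}.
\label{Kup}
\end{equation}

For the opposite bound we condition on $\mathcal A$. Choose an integer $J$ with $2^J\asymp t^{1/4}$, and put $w=1-1/t$. The rank $N$ of $\Pi_J$ then obeys $N\ln[1/(1-w)]=o(t^{2-H})$. With (\ref{Kup}), Eqs.~(\ref{uv})--(\ref{rough}) give
\begin{equation}
\langle R(z^*)\rangle_{\mathcal A}\le Ct^HL^{2\chi},\qquad
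\big\langle\|(1-\Pi_J)z^*\|^2\big\rangle_{\mathcal A}=o(t)\,L^{d+2\zeta}.
\label{rest}
\end{equation}
Introduce the random variables
\[
\alpha=\frac{D(\Pi_Jz^*)}{tL^\chi},\qquad
\beta=\frac{\sum_x|(\Pi_Jz^*)_x|^{2H}}{t^HL^{2\chi}} ,
\]
which satisfy $\beta\le S_L\alpha^H$. Equations (\ref{master}) and (\ref{rest}) show that $\langle\alpha\rangle_{\mathcal A}=O(1)$, and hence $\langle\beta\rangle_{\mathcal A}=O(1)$. From (\ref{Bbound}),
\[
B(y+y')\le(1+\epsilon)|y|^{2H}+C_\epsilon(1+|y'|^{2H}).
\]
We apply this at each site with $y=(\Pi_Jz^*)_x$ and $y'=z^*_x-y$. The sum of the $|y'|^{2H}$ is bounded by H\"older's inequality and (\ref{rest}). Since $\epsilon$ is arbitrary, the result is $\langle R(z^*)\rangle_{\mathcal A}\le[\langle\beta\rangle_{\mathcal A}+o(1)]t^HL^{2\chi}$. On $\mathcal A$ we have $F-M\ge tL^\chi$, so the square of (\ref{master}) becomes
\begin{equation}
(1+\langle\alpha\rangle_{\mathcal A})^2\le2Kt^{H-2}\langle\beta\rangle_{\mathcal A}+o(1),\qquad
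\langle\beta\rangle_{\mathcal A}\le S_L\langle\alpha^H\rangle_{\mathcal A}\le S_L\langle\alpha\rangle_{\mathcal A}^H .
\label{chain}
\end{equation}
Because $Kt^{H-2}$ is bounded, (\ref{chain}) keeps $\langle\alpha\rangle_{\mathcal A}$ away from zero. Comparison with (\ref{var}) gives $Kt^{H-2}\ge I_L-o(1)$. Together with (\ref{Kup}) this proves (\ref{low}).

The same argument identifies the profile. By (\ref{Kup}) and (\ref{var}), all inequalities in (\ref{chain}) are equalities up to $o(1)$, and $\langle\alpha\rangle_{\mathcal A}\to\lambda$. Strict concavity of $\alpha^H$ then forces $\alpha\to\lambda$ in conditional probability. Also $S_L\alpha^H-\beta\to0$ in conditional probability. Thus $\Pi_Jz^*/(t^{1/2}L^\zeta)$ is an approximate maximizer in (\ref{sob}) with elastic energy close to $\lambda$. By Rellich's theorem, the interpolations of any sequence of such profiles with $t,L\to\infty$ have a subsequence converging in $L^2$. The limit has $\frac12\int|\nabla h|^2\le\lambda$ and $\int|h|^{2H}=S\lambda^H$, so it is a maximizer with elastic energy $\lambda$. The remaining modes are negligible by (\ref{rest}). This proves the statement following (\ref{low}).

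For the random field the constant is explicit. Consider clamped boundaries, and let $\tau$ solve $-\nabla^2\tau=1$ in the unit cube with zero boundary values. The torsional rigidity is
\begin{equation}
T=\int\tau=\int|\nabla\tau|^2=\frac{8^d}{\pi^{2d+2}}\sum_{k_1,\dots,k_d=1,3,5,\dots}\frac1{k_1^2\cdots k_d^2\,(k_1^2+\dots+k_d^2)} .
\end{equation}
We have $\int|h|=\int\nabla\tau\cdot\nabla|h|\le(T\int|\nabla h|^2)^{1/2}$, with equality only for multiples of $\tau$. Hence $S=(2T)^{1/2}$. As $t,L\to\infty$,
\begin{equation}
-\ln P(X\le-t)\sim\Big(\frac{32}{27T}\Big)^{1/2}t^{3/2},\qquad
z^*_x\simeq\pm\Big(\frac{2t}{3T}\Big)^{1/2}L^\zeta\,\tau(x/L),
\label{rf}
\end{equation}
where the second relation is meant in the conditional $L^2$ sense above. For a line $T=1/12$, the coefficient is $8\sqrt2/3$, and the profile is a parabola. For a square the classical value $T\approx0.0351$ gives a coefficient of about $5.8$.

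For a periodic line, suppose that $h$ is positive on a set of measure $\ell$. Its positive and negative parts each have integral $\frac12\int|h|$. An interval of length $\ell'$ has torsional rigidity $\ell'^3/12$. Applying the clamped inequality on each interval of constant sign, we find
\[
\int h'^2\ge3\big[\ell^{-3}+(1-\ell)^{-3}\big]\Big(\int|h|\Big)^2\ge48\Big(\int|h|\Big)^2 .
\]
Two parabolic arcs of opposite sign give equality. The coefficient of $t^{3/2}$ is therefore $16\sqrt2/3$ for the boundary condition of Ref.~\cite{fs}.

We next consider high energies, starting with the upper bound on their probability. Using the maximizer for mass $m'<m$ as a trial profile for mass $m$, we get $M_{m'}-M_m\le m^2\langle\|z^*_{m'}\|^2\rangle/2$. We apply this along the sequence of masses $0,1/L,2/L,\dots,2^k/L$ and insert (\ref{rough}) with $K=0$. For $r=2^{-k}L$ this yields
\begin{equation}
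M-M_{1/r}\le CL^\chi\Sigma_k,\qquad\Sigma_k=\sum_{j=0}^k2^{j(d-\chi)} .
\label{pin}
\end{equation}
Put $\theta=r^{-\chi}$. The inequality $C|y|^{2H}\le|y|^2/2+C'$, applied to $y=z_x/r^\zeta$, gives
\[
\frac\theta2R(z)\le\frac{\|z\|^2}{2r^2}+CL^dr^{\chi-d}.
\]
Hence $\mathcal M[D+\theta R/2]\ge M-CL^\chi\Sigma_k$. Now use (\ref{vit}) with $-\theta$ in place of $\theta$ and with $f=D+\theta R/2$. Its left-hand side is then $\langle e^{\theta E}\rangle$, so that
\[
\langle\exp(2^{k\chi}X)\rangle\le\exp(C2^{k\chi}\Sigma_k).
\]
Markov's inequality and $\Sigma_k\ge2^{k(d-\chi)}$ lead to
\begin{equation}
P\big(X\ge(C+1)\Sigma_k\big)\le\exp(-2^{kd}),\qquad k=0,1,2,\dots
\label{highup}
\end{equation}
For $d>2H$ we have $\Sigma_k\asymp2^{k(d-\chi)}$, and for $d=2H$ we have $\Sigma_k=k+1$. Taking the largest $k$ with $(C+1)\Sigma_k\le t$ gives the upper bounds on $P(X\ge t)$ in (\ref{higha}) and (\ref{highb}). For $d<2H$ the sums $\Sigma_k$ are bounded, and letting $k\to\infty$ gives (\ref{highc}).

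For the matching lower bound let $d\ge2H$. We construct a shift of the disorder that raises the energy at a small cost in entropy. It consists of shallow wells around $z=0$, with their rims raised so that the flat profile keeps zero energy. The point is that the interface cannot stay inside all of them. The argument is of the Imry--Ma type, and its use of local shifts is related to Refs.~\cite{aw,dep}.

The shape of a well is
\[
\psi(y)=\prod_{i=1}^n\Big(\frac{\sin\pi y_i}{\pi y_i}\Big)^2 .
\]
This function is even, has bounded second derivatives, and satisfies $0\le\psi\le\psi(0)=1$. The integer translates of $(\sin\pi y/\pi y)^2$ sum to one. Hence $\psi(y-\hat e/2)+\psi(y+\hat e/2)\le1$, where $\hat e=(1,0,\dots,0)$. By (\ref{spec}), a single-site potential $\int d^nq\,(e^{iqy}-1)\hat U(q)$ is produced by a shift of squared norm $\int d^nq\,|\hat U|^2/s$. The Fourier transform of $\psi$ is bounded and has compact support, and $\omega\ge1/2$ near the origin. It follows that for $a\ge a_0$ every translate of $\psi(y/a)$, minus its value at $y=0$, has norm $\|\cdot\|_*\le C_0a^{-H}$.

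Fix a small $\delta>0$ and a large $\kappa\ge2$, to be chosen below. We use the scales $r=\kappa^{-j}L$, $j=1,\dots,k$, and require the smallest of them to exceed a sufficiently large $r_0(\delta)$. At scale $r$ put $a=\delta r^\zeta$, and pack the sites with nonzero coordinates with $\asymp(L/r)^d$ disjoint cubes $Q$ of side $\lfloor r\rfloor$. In each $Q$ choose a subcube $Q'$ with $|Q'|\asymp r^d$, and a profile $v$ supported in $Q$, such that
\[
v_x=a\hat e/2\ \text{ on }Q',\qquad|v_x|\le a,\qquad\sum_xv_x=0,\qquad D(v)\le Ca^2r^{d-2}.
\]
A plateau with linear slopes, placed next to its negative, has these properties. It belongs to $\mathcal Z$ for both boundary conditions. Define
\begin{equation}
U_Q(z)=\mu\sum_{x\in Q'}\psi(z_x/a),\qquad\mu=\frac{a^H}{4C_0|Q'|^{1/2}},\qquad G_Q=\mu|Q'|\asymp\delta^Hr^\chi .
\end{equation}
Then $0\le U_Q\le U_Q(0)=G_Q$, and $U_Q(z-v)+U_Q(z+v)\le G_Q$. Every translate of $U_Q$, minus its value at $z=0$, has norm $\|\cdot\|_*\le1/4$.

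We add the wells one at a time, from large scales to small ones. Let $f$ be $D$ minus the sum of the wells that precede $U_Q$. We claim that
\begin{equation}
\mathcal M[f-U_Q]\le\mathcal M[f]+\tfrac34G_Q .
\label{claim}
\end{equation}
Earlier wells of the same scale do not depend on the heights in $Q$. At each larger scale $r'$ a site of $Q$ belongs to at most one well, whose curvature is at most $C\mu'/a'^2\le C\delta^{H-2}r'^{-2}$. Summing over $r'\ge\kappa r$, we obtain for all $z$
\begin{equation}
\tfrac12[f(z+v)+f(z-v)]-f(z)\le D(v)+Cr^da^2\delta^{H-2}(\kappa r)^{-2}\le C(\delta^{2-H}+\kappa^{-2})G_Q .
\label{semi}
\end{equation}
The constant does not depend on $\delta$ or $\kappa$. We fix these two parameters so that the right-hand side is at most $G_Q/8$. From here on constants may depend on them.

For $\sigma=0,\pm1$ let $Y_\sigma$ be the maximum of $W(z)-f(z)+U_Q(z-\sigma v)$, and let $z_\sigma$ be the maximizer. By (\ref{sts}), $\langle Y_\sigma\rangle=\mathcal M[f(\cdot+\sigma v)-U_Q]$. Using $z_0$ as a trial profile in this expression and applying (\ref{semi}), we find
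\begin{equation}
\langle Y_0\rangle\le\tfrac12\langle Y_++Y_-\rangle+\tfrac18G_Q\le\mathcal M[f]+\tfrac12(p_++p_-)+\tfrac18G_Q,\qquad p_\pm=\langle U_Q(z_\pm\mp v)\rangle .
\label{three}
\end{equation}
The second inequality follows by using $z_\pm$ as trial profiles for $\mathcal M[f]$.

To bound $p_++p_-$, consider $\phi(z)=U_Q(z-v)-U_Q(z+v)$. It vanishes at $z=0$ and is produced by a shift $b$ with $|b|\le1/2$. Replace $W$ by $W+\varepsilon\phi$. Then $\langle Y_\pm\rangle$ is a convex function of $\varepsilon$ with subgradient $\langle\phi(z_\pm)\rangle$ at $\varepsilon=0$. By the Cameron--Martin formula it is also differentiable there, with derivative $\langle Y_\pm\,(\xi,b)\rangle$. Since $\pm\phi(z)\ge2U_Q(z\mp v)-G_Q$ and $|Y_+-Y_-|\le G_Q$, we get
\begin{equation}
2(p_++p_--G_Q)\le\langle\phi(z_+)-\phi(z_-)\rangle=\langle(Y_+-Y_-)(\xi,b)\rangle\le\tfrac12G_Q .
\end{equation}
Thus $p_++p_-\le\frac54G_Q$, and (\ref{three}) gives (\ref{claim}).

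The total shift is $u=\sum_Q(U_Q-G_Q)$. It satisfies $-G\le u\le0$, where $G=\sum_QG_Q$. Wells of one scale involve different sites and are therefore orthogonal. Consequently
\begin{equation}
G\asymp L^\chi\sum_{j=1}^k\kappa^{j(d-\chi)},\qquad\|u\|_*\le C\sum_{j=1}^k\kappa^{jd/2}\le C\kappa^{kd/2}.
\end{equation}
Summing (\ref{claim}) over the cubes gives $\mathcal M[D-u]\le M-G/4$. The increase of the ground-state energy under $W\to W+u$ thus lies in $[0,G]$ and has mean at least $G/4$. It is therefore at least $G/8$ with probability at least $1/7$. If $G/L^\chi$ exceeds a large constant, (\ref{typ}) shows that $E\ge\langle E\rangle-G/16$ with probability at least $13/14$. So the event $E\ge\langle E\rangle+G/16$ has probability at least $1/14$ under the shifted law, and (\ref{ent}) yields
\begin{equation}
-\ln P\big(X\ge G/(16L^\chi)\big)\le C\kappa^{kd}.
\end{equation}
Given $t\ge C$, take the least $k$ with $G\ge16tL^\chi$. Then $\kappa^k\le Ct^{1/(d-\chi)}$ for $d>2H$, and $k\le Ct$ for $d=2H$. The requirement $\kappa^{-k}L\ge r_0$ holds in the ranges stated in (\ref{higha}) and (\ref{highb}). This completes the proof of (\ref{high}).

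These ranges cannot be enlarged by more than a constant factor. Indeed, take $r\asymp1$ in (\ref{pin}). Dropping the elastic term gives $M_{1/r}\le CL^d$. Since $E\le0$, it follows that $X\le M/L^\chi$ never exceeds $CL^{d-\chi}$ for $d>2H$, or $C\ln L$ for $d=2H$.

We can now compare with the Gumbel law of Ref.~\cite{fs}, which decays exponentially toward low energies and doubly exponentially toward high energies. Equation (\ref{highb}) confirms the second feature for the random field line, while (\ref{rf}) and its periodic analog replace the first. The origin of the difference can be understood as follows. In Ref.~\cite{fs} the renormalized correlator is evaluated at zero argument, so that each mode feels a random force independent of the height. The energy is then minus a sum of squares of Gaussian variables, and such a sum has an exponential tail. According to (\ref{rf}), however, a low energy displaces the interface by $t^{1/2}$ times its typical width. Over that distance the variance of the potential grows linearly with the displacement rather than quadratically.

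The variational form (\ref{var}) is what an optimal fluctuation argument would suggest; such arguments were developed for directed polymers in Ref.~\cite{kk}. The content of (\ref{low}) is that it holds for deviations from the mean, uniformly in $L$, even when $t L^\chi$ is much smaller than $|\langle E\rangle|$. On the high-energy side, the inequality of Paouris and Valettas for convex functions of Gaussian variables \cite{pv}, combined with the variance bound of Ref.~\cite{dep}, gives $P(X\ge t)\le e^{-ct^2}$. The true exponent $d/(d-\chi)$ is always larger than $2$. Exponents of this form arise heuristically when typical fluctuations are matched to extensive large deviations \cite{mg}. Fyodorov, Lacroix-A-Chez-Toine and Le Doussal \cite{fll} computed the large deviations of $E$ by replicas in the limit $n\to\infty$. For short-range disorder they conjectured the exponent $d/(d-\chi)$ for the \emph{low}-energy tail. Here it is proved, at every finite $n$, for the high-energy tail in long-range disorder.

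To summarize, we have found the exact logarithmic asymptotics of the low-energy tail, and the order of the high-energy tail, for interfaces of dimension $d=1,2,3$ in random field and fractional Brownian disorder. For the random field the low-energy exponent is $3/2$ in every dimension, with a coefficient fixed by the shape of the sample. The high-energy exponent is $3$ for $d=2$ and $9/4$ for $d=3$. We have not determined the constant in (\ref{higha}), nor do we address the convergence of the law of $X$ as $L\to\infty$. By (\ref{typ}) this family of laws is tight, and since our estimates are uniform in $L$, each of its limit points has the tails obtained here.

\end{document}
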